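\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mt}{M^{\otimes t}}
\begin{document}
\title{Weak simulation of Clifford-dominated circuits below the stabilizer extent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravyi and Gosset, and for qudits Huang and Love, showed how to sample from a Clifford circuit with $t$ $T$-gates at cost $|\alpha|^{-2t}$, where $|\alpha|$ is the largest overlap of the magic state with a stabilizer state. We lower the exponent in every prime dimension $d$, to below that of the stabilizer extent. An elementary algorithm improves $3^{0.3087t}$ to $3^{0.3042t}$ and $5^{0.4020t}$ to $5^{0.3695t}$. With fast matrix multiplication we improve the qubit scaling from $2^{0.22844t}$ to $2^{0.22814t}$, and obtain $d^{0.3751t}$ for every $d$. For large $d$, where $|\alpha|^{-2t}\geq(d/4)^t$, we give an algorithm of cost $65^t\,{\rm poly}(d)$. We also show that for $d=3,5,7$ the approximate stabilizer rank of $t$ magic states is exponentially smaller than their stabilizer extent.
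\end{abstract}

\maketitle

\section{Introduction}

The cost of the best classical simulation determines how large a quantum computation must be before it can offer an advantage. Clifford circuits on qubits or qudits can be simulated in polynomial time~\cite{AG,Got}, and they become universal once a $T$-gate is added. It is therefore natural to ask how the cost grows with the number $t$ of $T$-gates.

For weak simulation, which is approximate sampling of the output, Bravyi and Gosset obtained the scaling $\cos(\pi/8)^{-2t}$~\cite{BG}. They approximated $t$ magic states by a sum of that many stabilizer states. Huang and Love carried this over to odd prime dimension $d$, bounding both the approximate stabilizer rank and the simulation cost by $|\alpha|^{-2t}$ for a normalized cubic Gauss sum $\alpha$~\cite{HL}. Both bounds are instances of sparsification, whose cost is governed by the stabilizer extent~\cite{BBC}.

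Later work improved the dependence on the error~\cite{Sed} and the bounds on exact stabilizer rank~\cite{QPG,KoS}. These now stand at $2^{0.39t}$ for qubits and $3^{0.471t}$ for qutrits~\cite{Tang}. Exponential lower bounds on exact and approximate rank have also appeared~\cite{LZ,LR}. To our knowledge, however, neither the worst-case cost of weak simulation nor the approximate rank of these magic states has been brought below the extent. For qubits the bound of~\cite{BG} is still the one quoted in~\cite{LR}.

In this paper we take the cost of weak simulation below the extent for every prime $d$, including $d=2$. Let $p_a$ be the outcome probabilities of an $X$ measurement on the magic state. The scaling $d^{\kappa_0t}$ of~\cite{BG,HL} and our scaling $d^{\kappa t}$ are given by:
\begin{equation}\label{main}
\max_a p_a^{1/\kappa_0}=\frac1d,\qquad \sum_a p_a^{1/\kappa}=\frac1d.
\end{equation}
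Matrix multiplication gives a further improvement for $d=2$ and $d\geq7$. For large $d$ the cost per $T$-gate can be bounded independently of $d$. Finally, we improve the rank bound of~\cite{HL} for every odd prime, and take it below the extent for $d=3,5,7$. Table~\ref{tab} collects the exponents.

Sections~\ref{back} and~\ref{prior} fix notation and review the earlier algorithms. Section~\ref{sd} introduces the decomposition behind eq.~(\ref{main}). We obtain the simulation costs in Section~\ref{weak} and the rank bounds in Section~\ref{rank}, and end by discussing their limitations.

\section{Qudit stabilizer states and magic states}\label{back}

Let $d$ be prime, $\omega=e^{2\pi i/d}$, $X\ket j=\ket{j+1}$ and $Z\ket j=\omega^j\ket j$, with labels in $\F_d$. A bar over an integer denotes its inverse modulo $d$. Every stabilizer state has a canonical form~\cite{HDD}:
\begin{equation}\label{canon}
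\ip{\phi}{u}=c\,[Gu=h]\,\omega^{q(u)},\qquad u\in\F_d^t.
\end{equation}
Here $q$ has degree at most two, and the bracket is $1$ if the linear system holds and $0$ otherwise. For $d=2$ there is an extra factor $\prod_j i^{l_ju_j}$. This form, including the scalar $c$, can be updated in polynomial time under Clifford gates and projections onto logical basis states~\cite{BG,HL}.

The $T$-gate $M$ is ${\rm diag}(1,e^{i\pi/4})$ for $d=2$ and ${\rm diag}(1,e^{2\pi i/9},e^{-2\pi i/9})$ for $d=3$. For $d>3$ it is $M\ket j=\omega^{\bar6j^3}\ket j$~\cite{CAB,HV}. Up to Clifford gates and a phase these are the gates used in~\cite{HL}. The magic state is $\ket M=M\ket+$, where $\ket+=d^{-1/2}\sum_j\ket j$. The operator $C=MXM^\dagger$ is Clifford, and:
\begin{equation}\label{proj}
\frac1d\sum_{j\in\F_d}C^j=\ket M\bra M.
\end{equation}
We write $C_x=C^{x_1}\otimes\dots\otimes C^{x_t}$ for $x\in\F_d^t$.

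The eigenstates of $X$ are $\ket{\hat a}=Z^a\ket+$. We define:
\begin{equation}
\alpha_a=\ip{\hat a}{M},\qquad p_a=|\alpha_a|^2,\qquad p_*=\max_ap_a.
\end{equation}
Let the maximum be attained at $a_*$, and put $\ket{\tilde0}=\ket{\hat a_*}$. The single-qudit stabilizer states form $d+1$ mutually unbiased bases: the logical basis, and the basis $\{C^j\ket{\hat a}\}_a$ for each $j$. As $C$ fixes $\ket M$, their largest squared overlap with $\ket M$ is $p_*$. This is the $|\alpha|^2$ of~\cite{HL}.

Expanding $M^\dagger\ket{\tilde0}$ in eigenstates of $X$ gives:
\begin{equation}\label{g}
g(j)=\bra{\tilde0}C^j\ket{\tilde0}=\sum_bp_{a_*+b}\,\omega^{jb}.
\end{equation}
Unbiasedness means that $|g(j)|^2=1/d$ for $j\neq0$, so by Parseval's identity:
\begin{equation}\label{pars}
\sum_ap_a^2=\frac{2d-1}{d^2}.
\end{equation}

\section{The Bravyi-Gosset and Huang-Love algorithms}\label{prior}

We consider a circuit of Clifford gates and $t$ $T$-gates, applied to $\ket{0^n}$ and followed by logical basis measurements. A {\em weak simulation} outputs a sample from a distribution within total variation distance $\epsilon$ of the true one. Costs count arithmetic operations, and $\tilde O$ hides a polynomial in the circuit size and $1/\epsilon$. The dimension $d$ is fixed unless we say otherwise.

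The {\em stabilizer rank} $\chi(\Phi)$ is the least number of stabilizer states whose span contains $\ket\Phi$~\cite{BSS}. The {\em approximate stabilizer rank} $\chi_\delta(t)$ is the least rank of a unit vector whose overlap with $\ket{\Mt}$ has modulus at least $1-\delta$, for $0<\delta<1$.

The algorithms of~\cite{BG,HL} replace the $T$-gates by injected magic states, and approximate $\ket{\Mt}$ by summing $C_x\ket{\tilde0^{\otimes t}}$ over a random code. We use the more general form of this averaging due to Kalra and Sinha~\cite{KS}; see also~\cite{LR}. Take any vector $\ket\Phi$ with nonzero fidelity $F(\Phi)=|\ip{\Mt}{\Phi}|^2/\|\Phi\|^2$. Draw $x_1,\dots,x_R$ independently and uniformly from $\F_d^t$, and set:
\begin{equation}\label{avg}
\ket\Psi=\frac1R\sum_{r=1}^R\frac{C_{x_r}\ket\Phi}{\ip{\Mt}{\Phi}}.
\end{equation}
Each summand is $\ket{\Mt}$ plus an orthogonal vector of squared norm $1/F-1$. By eq.~(\ref{proj}) that vector has mean zero, so:
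\begin{equation}\label{var}
{\rm E}\,\|\Psi-\Mt\|^2=\frac{1/F(\Phi)-1}{R}.
\end{equation}
With $R=\lceil1/(\delta F)\rceil$, some draw has $F(\Psi)\geq1/(1+\delta)$. Hence:
\begin{equation}\label{rankrule}
\chi_\delta(t)\leq\frac{2\chi(\Phi)}{\delta F(\Phi)}.
\end{equation}

The sampling procedure of~\cite{BG} accesses $\ket\Psi$ only through its inner products with stabilizer states, as we recall in Appendix~\ref{appsample}. Suppose that $\ip\phi\Phi$ can be computed at cost $W(\Phi)$ for every stabilizer state $\ket\phi$. Since $C_x^\dagger\ket\phi$ is also a stabilizer state, $\ip\phi\Psi$ requires $R$ such computations. The cost of weak simulation is then:
\begin{equation}\label{costrule}
\tilde O\bigl(W(\Phi)/F(\Phi)\bigr).
\end{equation}
For $\ket\Phi=\ket{\tilde0^{\otimes t}}$, eqs.~(\ref{rankrule}) and~(\ref{costrule}) both give the known scaling $p_*^{-t}=d^{\kappa_0t}$.

The {\em stabilizer extent} $\xi$ is the minimum of $(\sum_i|c_i|)^2$ over expansions $\sum_ic_i\ket{\phi_i}$ in normalized stabilizer states. Sparsifying an optimal expansion gives a simulation of cost $\tilde O(\xi)$~\cite{BBC}. In Appendix~\ref{appextent} we show that:
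\begin{equation}\label{extent}
\xi(\Mt)=\Theta(d^{\kappa_\xi t}),\qquad\kappa_\xi=\min(\kappa_0,1/2).
\end{equation}
This is the exponent against which we compare.

\section{Sparse-dense decompositions of magic states}\label{sd}

Computing $\ip\phi\Phi$ term by term costs about $\chi(\Phi)$. We now give states for which a different method is available. Write $t=m+k$ and choose a set of strings $S\subseteq\F_d^m$. For $a\in\F_d^m$ let $\alpha(a)=\prod_i\alpha_{a_i}$ and $p(a)=|\alpha(a)|^2$. We truncate the first $m$ magic states to $S$ in the $X$ basis, and keep the other $k$ whole:
\begin{equation}\label{Phi}
\ket\Phi=\ket{\Phi_S}\otimes\ket{M^{\otimes k}},\qquad
\ket{\Phi_S}=\sum_{a\in S}\alpha(a)\ket{\hat a}.
\end{equation}
The norm squared of $\ket\Phi$ and its overlap with $\ket{\Mt}$ both equal $p(S)=\sum_{a\in S}p(a)$. Therefore $F(\Phi)=p(S)$.

The change to the $X$ basis is Clifford, so eq.~(\ref{canon}) gives:
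\begin{equation}
\ip{\phi}{\hat a,b}=[G_1a+G_2b=h]\,f_1(a)f_2(b)\,\omega^{a^TQb},
\end{equation}
where $b\in\F_d^k$ and $f_1,f_2$ can be evaluated in polynomial time. Choose linear coordinates $b=(b',b'')$ in which $b'$ runs over the kernel of $G_2$, and write $Qb=Q'b'+Q''b''$. For each $a$ the constraint either has no solution, or it fixes $b''=b''(a)$ and leaves $b'$ free. We first compute the table:
\begin{equation}
D(z,b'')=\sum_{b'}\omega^{z\cdot b'}f_2(b)\ip{b}{M^{\otimes k}}.
\end{equation}
It has $d^k$ entries, and fast Fourier transforms in $b'$ produce all of them at cost $\tilde O(d^k)$. Then:
\begin{equation}
\ip\phi\Phi=\sum_a\alpha(a)f_1(a)\,\omega^{a^TQ''b''(a)}D\bigl(Q'^Ta,b''(a)\bigr),
\end{equation}
where the sum is over those $a\in S$ for which the constraint is solvable. Each term needs one table entry, and so:
\begin{equation}\label{W}
W(\Phi)=\tilde O(|S|+d^k).
\end{equation}

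Neither factor of eq.~(\ref{Phi}) helps by itself: if $k=0$ or $|S|=1$, then $(|S|+d^k)/p(S)\geq p_*^{-t}$. When they are used together, their gains in fidelity multiply while their costs only add.

Decompositions that leave some magic states unexpanded appear in~\cite{KWV,Tang}, and stabilizer decompositions were combined with graph methods in~\cite{CL}. Using one Fourier transform to serve a long list of terms is a familiar step in algorithms for learning parity with noise~\cite{LF}.

\section{Weak simulation}\label{weak}

We now choose $m$ and $S$. By eq.~(\ref{pars}) at least two of the $p_a$ are nonzero. The function $\sum_ap_a^s$ therefore decreases strictly from $1$ to $0$ for $s\geq1$, and eq.~(\ref{main}) defines a unique $\kappa$. The function exceeds $1/d$ at $s=1/\kappa_0$, where its largest term alone equals $1/d$. By eq.~(\ref{pars}) it also exceeds $1/d$ at $s=2$. Hence for every prime $d$:
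\begin{equation}\label{strict}
\kappa<\min(\kappa_0,1/2)=\kappa_\xi.
\end{equation}

For each $m\geq0$ we keep the strings above a common threshold:
\begin{equation}
S_m=\{a\in\F_d^m:\ p(a)\geq d^{-\kappa t}\}.
\end{equation}
To count them, note that $w_j=d\,p_j^{1/\kappa}$ is a probability distribution on $\F_d$, by eq.~(\ref{main}). A string of length $m$ has probability $w(a)=d^mp(a)^{1/\kappa}$, so $a\in S_m$ exactly when $w(a)\geq d^{m-t}$. This gives:
\begin{equation}\label{upper}
|S_m|\leq d^{t-m}.
\end{equation}
In particular $S_m$ is empty for $m>t$, while $S_0$ contains the empty string.

This bound is nearly attained for some $m$. Draw symbols $a_1,a_2,\dots$ independently from $w$, and consider the length of the longest prefix that lies above the threshold. This length is between $0$ and $t$, so it takes some value $m$ with probability at least $1/(t+1)$. Let $p_{\min}$ be the smallest nonzero $p_j$. When the length is $m$, the prefix $a$ lies in $S_m$ and its extension by one symbol falls below the threshold. Thus $p(a)p_{\min}<d^{-\kappa t}$, or equivalently $w(a)<d^{m-t}p_{\min}^{-1/\kappa}$. Such prefixes have total probability at least $1/(t+1)$, so:
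\begin{equation}\label{lower}
|S_m|\geq\frac{p_{\min}^{1/\kappa}}{t+1}\,d^{t-m}.
\end{equation}

Take this $m$, with $S=S_m$ and $k=t-m$. Using eqs.~(\ref{upper}) and~(\ref{lower}) and $p(S)\geq|S|d^{-\kappa t}$, we find:
\begin{equation}
\frac{|S|+d^k}{p(S)}\leq2(t+1)\,p_{\min}^{-1/\kappa}\,d^{\kappa t}.
\end{equation}
To find $m$ we list all the sets $S_m$ and minimize the left hand side. Each set has at most $d^{\kappa t}$ elements, because $p(S_m)\leq1$, and is obtained by extending the strings of $S_{m-1}$. Eqs.~(\ref{costrule}) and~(\ref{W}) now give our main result. {\em For every prime $d$, a Clifford circuit with $t$ $T$-gates can be weakly simulated at cost}
\begin{equation}\label{result}
\tilde O(d^{\kappa t}),\qquad\sum_ap_a^{1/\kappa}=\frac1d,
\end{equation}
{\em and $\kappa$ is strictly smaller than the exponent of the stabilizer extent.}

Eq.~(\ref{costrule}) can be used with other inner product algorithms. Suppose that $N\times N$ complex matrices can be multiplied in $O(N^\mu)$ operations. It is now known that any $\mu>9/4$ is admissible~\cite{OAI,Pass}. In Appendix~\ref{appmm} we divide the qudits into three equal blocks, adding at most two unused magic states, and show that:
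\begin{align}
W(\Mt)&=\tilde O(d^{\mu t/6}),\label{mmdense}\\
W(\Phi_S^{\otimes3})&=\tilde O(|S|^\mu).\label{mmsparse}
\end{align}
Eq.~(\ref{mmdense}) has $F=1$, and gives any exponent above $3/8$ in every prime dimension.

For qubits we use eq.~(\ref{mmsparse}). Let $S$ be the strings of length $t/3$ with a given Hamming weight, so that $p(a)$ has a constant value $P$ on $S$. Here $p_0+p_1=1$ and $p_0p_1=1/8$, so $p_0^4+p_1^4=17/32$. The sum of $|S|P^4$ over all weights is $(17/32)^{t/3}$, and we choose the weight with the largest term. Since
\begin{equation}
\frac{|S|^\mu}{(|S|P)^3}=|S|^{\mu-9/4}\,(|S|P^4)^{-3/4},
\end{equation}
taking $\mu$ close enough to $9/4$ gives the qubit cost:
\begin{equation}\label{qubit}
\tilde O\bigl(2^{(\mu-9/4)t/3}(32/17)^{t/4}\bigr)=\tilde O(2^{0.22814t}).
\end{equation}

Finally we let $d$ grow. For $d>3$, Weil's bound states that the exponential sum of a cubic in one variable over $\F_d$ has modulus at most $2\sqrt d$~\cite{Weil}. Hence $p_*\leq4/d$, and the scaling of~\cite{HL} is at least $(d/4)^t$. However, $\ip{\phi}{\Mt}$ is itself a cubic exponential sum, and can be found by counting points on cubic hypersurfaces. In Appendix~\ref{apppoint} we adapt Harvey's method~\cite{Harvey} to do this. The resulting cost of weak simulation, uniformly in $d$, is:
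\begin{equation}\label{large}
\tilde O\bigl(65^t\,{\rm poly}(d)\bigr).
\end{equation}
In base $d$ this exponent tends to $0$, whereas $\kappa_0\to1$ and $\kappa_\xi\to1/2$.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c|c}
$d$&$\kappa_0$&$\kappa_\xi$&rank&$\kappa$&matrix\\
\hline
2&0.22844&0.22844&--&0.22832&\bf0.22814\\
3&0.30869&0.30869&0.30856&\bf0.30414&0.37501\\
5&0.40201&0.40201&0.40099&\bf0.36942&0.37501\\
7&0.40050&0.40050&0.40048&0.38081&\bf0.37501\\
$\geq11$&$>1/2$&$1/2$&$1/2$&$<1/2$&0.37501
\end{tabular}
\caption{Exponents in base $d$. The columns $\kappa_0$ (the formula of~\cite{BG,HL}, evaluated to more digits) and $\kappa_\xi$ (the extent) are rounded down. The other columns are upper bounds: on approximate stabilizer rank from Section~\ref{rank}, on weak simulation from eq.~(\ref{result}), and on weak simulation by matrix multiplication from eqs.~(\ref{mmdense}) and~(\ref{qubit}). See Appendix~\ref{appnum}.\label{tab}}
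\end{table}

\section{Approximate stabilizer rank}\label{rank}

The algorithms above save time without reducing the number of stabilizer states. For qubits, that number cannot be reduced using only the states $C_x\ket{\tilde0^{\otimes t}}$: any combination of $N$ of them has fidelity at most $Np_*^t$~\cite{BBC}. In that case $g(1)$ is positive. For qudits the overlaps $g(j)$ have phases, and we can make them interfere destructively.

Fix $v\in\F_d^m$ and consider the state $\ket{\Phi_v}=\sum_jC_{jv}\ket{\tilde0^{\otimes m}}$, which has rank at most $d$. Its squared overlap with $\ket{M^{\otimes m}}$ is $d^2p_*^m$, and its squared norm is $d\mathcal Z(v)$, where:
\begin{equation}
\mathcal Z(v)=\sum_{j\in\F_d}\prod_{l=1}^mg(jv_l).
\end{equation}
This is the normalization factor of~\cite{HL} for the code spanned by $v$. It follows that $\chi(\Phi_v)/F(\Phi_v)\leq\mathcal Z(v)p_*^{-m}$. We apply eq.~(\ref{rankrule}) to $\lfloor t/m\rfloor$ copies of $\ket{\Phi_v}$, with the remaining magic states expanded exactly, and obtain:
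\begin{equation}\label{newrank}
\chi_\delta(t)=O\bigl(\delta^{-1}\mathcal Z(v)^{t/m}\,p_*^{-t}\bigr).
\end{equation}
Any $v$ with $\mathcal Z(v)<1$ therefore lowers the exponent.

The overlaps are computed in Appendix~\ref{appnum}. For $d=3$ they are $\sqrt3\,g(\pm1)=e^{\pm i\pi/18}$. For $d=5$ they are $\sqrt5\,g(\pm1)=e^{\pm i\pi/5}$ and $\sqrt5\,g(\pm2)=1$. For $d=7$, $\sqrt7\,g(j)$ is $e^{i\pi/14}$ for three nonzero $j$ and $e^{-i\pi/14}$ for the other three. We take $v$ to be eleven ones for $d=3$, $(1,1,1,2,2,2)$ for $d=5$, and eight ones for $d=7$. Then:
\begin{equation}\label{Zvals}
\mathcal Z(v)=\begin{cases}
1+2\cdot3^{-11/2}\cos(11\pi/18),&d=3,\\
1+4\cdot5^{-3}\cos(3\pi/5),&d=5,\\
1+6\cdot7^{-4}\cos(4\pi/7),&d=7.
\end{cases}
\end{equation}
All three cosines are negative, and $\kappa_0=\kappa_\xi$ in these dimensions. {\em For $d=3,5,7$ and fixed $\delta$, the approximate stabilizer rank of $\ket{\Mt}$ is exponentially smaller than its stabilizer extent.}

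For larger $d$ we use the direct analogue of the two-copy decompositions known for qubits and qutrits~\cite{BSS,KoS}. For $d>3$:
\begin{equation}\label{pair}
\ket{M^{\otimes2}}=\frac1d\sum_s\sum_u\omega^{\bar6(s^3-3s^2u+3su^2)}\ket{u,s-u}.
\end{equation}
For each $s$ the inner sum is proportional to a stabilizer state, so $\chi_\delta(t)\leq d^{\lceil t/2\rceil}$. This improves on~\cite{HL} whenever $p_*<d^{-1/2}$. That inequality follows from $p_*\leq4/d$ for $d\geq17$, and is checked for $d=11,13$ in Appendix~\ref{appnum}.

\section{Discussion}

The stabilizer extent does not determine the cost of weak simulation in any prime dimension, and for $d=3,5,7$ it does not determine the approximate stabilizer rank. The size of the gap depends strongly on $d$. For qubits we lower the exponent by only $3\times10^{-4}$, and the gains in rank from eq.~(\ref{Zvals}) are also small. For $d=5$ the elementary algorithm lowers the exponent by eight percent. For large $d$ the cost per $T$-gate falls from order $\sqrt d$ to a constant.

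These are asymptotic results, and we have not implemented the algorithms. Our inner product algorithms store exponentially large tables, whereas the sums in~\cite{BG,HL} can be accumulated one term at a time. We do not expect the bounds that use $\mu$ near $9/4$, or eq.~(\ref{large}), to be practical.

Eqs.~(\ref{mmdense}) and~(\ref{large}) involve no approximation of the magic state. An amplitude of the circuit is a single inner product $\ip{\phi}{\Mt}$ up to a known factor, so they also bound the cost of exact amplitudes. The exponent $0.37501$ is below the values $0.39$ and $0.471$ of~\cite{Tang}, although the algorithms there need only polynomial space.

We have not taken the approximate stabilizer rank below the extent for $d=2$ or $d\geq11$. By eq.~(\ref{rankrule}) it would be enough to find one state on some number $m$ of qudits with $\chi/F<d^{\kappa_\xi m}$. Whether such a state exists for qubits remains open.

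\appendix

\section{Sampling from inner products}\label{appsample}

We give the norm estimation procedure of~\cite{BG,BBC} in a form valid for all prime $d$. To inject a $T$-gate, subtract the data qudit from an ancilla in state $\ket M$ and measure the ancilla. Outcome $j$ applies $X^{-j}MX^j$ to the data, which the Clifford gate $C^{-j}X^j$ corrects to $M$. The circuit thus becomes an adaptive Clifford circuit on $N=n+t$ qudits, with at most $N$ single-qudit measurements.

Replace $\ket{\Mt}$ by the normalized state of eq.~(\ref{avg}), with $R=\lceil4/(\epsilon^2F)\rceil$. The trace distance between the two states is at most $\|\Psi-\Mt\|$, whose mean is at most $\epsilon/2$ by eq.~(\ref{var}). It remains to sample from the modified circuit with error $\epsilon/2$.

An initial sequence of outcomes $y$ has probability proportional to $\|K_y\Psi\|^2$, where $K_y$ appends $\ket{0^n}$ and applies Clifford gates and logical basis projectors. Let $\ket\theta=\sum_{u\in\F_d^N}\omega^{q(u)}\ket u$, where $q$ is a uniformly random polynomial of degree at most two, and put $Y=|\bra\theta K_y\ket\Psi|^2$. The vector $K_y^\dagger\ket\theta$ is a known multiple of a stabilizer state, so $Y$ costs one inner product. Averaging over the linear part of $q$ gives ${\rm E}\,Y=\|K_y\Psi\|^2$.

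The mean of $\omega^{q(u_1)+q(u_2)-q(u_3)-q(u_4)}$ vanishes unless the four arguments are equal in pairs. For odd $d$, a nonzero mean requires $u_1+u_2=u_3+u_4$ and $u_1u_1^T+u_2u_2^T=u_3u_3^T+u_4u_4^T$, which imply $u_1-u_2=\pm(u_3-u_4)$. For $d=2$, a product of two affine functions can be made $1$ at a given point and $0$ at any three others, so the values of $q$ are four-wise independent. In both cases ${\rm E}\,Y^2\leq3({\rm E}\,Y)^2$.

A median of means over $O(\eta^{-2}\log\eta^{-1})$ samples therefore estimates $\|K_y\Psi\|^2$ to relative error $\eta$, except with probability $\eta$. We draw the outcomes one at a time, estimating the weights of the $d$ extensions of $y$ at each step. The total variation error is $O(dN\eta)$. Taking $\eta$ to be a small multiple of $\epsilon/(dN)$ proves eq.~(\ref{costrule}), with an overhead that is also polynomial in $d$.

\section{Stabilizer extent of qudit magic states}\label{appextent}

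Let $\nu=\max(p_*,d^{-1/2})=d^{-\kappa_\xi}$. Following the treatment of stabilizer-aligned states in~\cite{BBC}, we show that every stabilizer projector $\Pi$ of rank $d^k$ on $t$ qudits satisfies:
\begin{equation}\label{aligned}
\bra{\Mt}\Pi\ket{\Mt}\leq d^{k/2}\nu^t.
\end{equation}
This holds for $t=0$. For the inductive step, restrict the elements of the stabilizer group of $\Pi$ to the last qudit.

If the restrictions commute, then $\Pi=\sum_j\Pi_j\otimes\ket{s_j}\bra{s_j}$ in some single-qudit stabilizer basis. If the group has a nontrivial element supported on the last qudit, only one $\Pi_j$ is nonzero. It has rank $d^k$, and the expectation is at most $p_*d^{k/2}\nu^{t-1}$. Otherwise every $\Pi_j$ is a stabilizer projector of rank $d^{k-1}$, and the expectation is at most $d^{(k-1)/2}\nu^{t-1}$.

If the restrictions do not commute, the elements acting trivially on the last qudit form a subgroup of index $d^2$. Its projector $\Pi'$ on $t-1$ qudits has rank $d^{k+1}$. On the last qudit, $\bra M\Pi\ket M\leq{\rm Tr}_t\,\Pi=\Pi'/d$. The expectation is again at most $d^{(k-1)/2}\nu^{t-1}$, which proves eq.~(\ref{aligned}).

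Setting $k=0$, any expansion of $\ket{\Mt}$ obeys $1\leq\nu^{t/2}\sum_i|c_i|$, so $\xi\geq\nu^{-t}$. Applying eq.~(\ref{proj}) to $\ket{\tilde0}$ gives $\xi\leq p_*^{-t}$. For $d>3$, eq.~(\ref{pair}) gives $\xi\leq d^{\lceil t/2\rceil}$. As $\nu=p_*$ for $d=2,3$, eq.~(\ref{extent}) follows.

\section{Inner products by matrix multiplication}\label{appmm}

Consider the trace of a product of three matrices whose indices have ranges $N_1\leq N_2\leq N_3$. Cutting the matrices into square blocks of side $N_1$ computes it at cost:
\begin{equation}\label{trace}
O(N_1^{\mu-2}N_2N_3).
\end{equation}

\subsection{Three dense blocks}

We use the normal form of tripartite stabilizer states~\cite{BFG,LG}, which also underlies the lower bounds of~\cite{LZ,LR}. We recall its derivation to show that it needs only linear algebra. A local gate here means a Clifford gate on one block.

If a nontrivial stabilizer of $\ket\phi$ is supported on one block, a local gate turns it into a single $Z$, and a qudit in state $\ket0$ splits off. Suppose next that two stabilizers are supported on the same two blocks and have noncommuting restrictions to one of them. Local gates turn suitable powers of them into $X\otimes X$ and $Z\otimes Z^{-1}$, and a Bell pair splits off. Repeat until neither step applies, leaving $n_1,n_2,n_3$ qudits in the blocks.

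The stabilizers supported on blocks 1 and 2 now form a space of dimension at least $(n_1+n_2+n_3)-2n_3$. Restriction to block 1 is injective and has commuting image, so this dimension is at most $n_1$. Thus $n_2\leq n_3$, and by symmetry all three numbers equal some $r$. The image is then a maximal commuting set on block 1. The same holds for the stabilizers supported on blocks 1 and 3. The two images commute with each other, because the supports meet only in block 1, and so they coincide. Local gates therefore turn these stabilizers into $Z_{1,i}Z_{2,i}^{-1}$ and $Z_{1,i}Z_{3,i}^{-1}$ for $i\leq r$. The remaining state has the form $\sum_{j\in\F_d^r}c_j\ket{j,j,j}$.

We apply the same local gates to three copies of $\ket{M^{\otimes t/3}}$, stored as vectors, at cost $\tilde O(d^{t/3})$. The inner product is then a weighted sum of $d^r$ traces. Their index ranges are $d^{e_1}\leq d^{e_2}\leq d^{e_3}$, where the $e_i$ count the Bell pairs between the three pairs of blocks. Any two of these pairs share a block, so $2e_1\leq e_2+e_3\leq t/3-r$. By eq.~(\ref{trace}) the cost is $\tilde O(d^{r+\mu(t/3-r)/2})$. Since $\mu\geq2$, this proves eq.~(\ref{mmdense}).

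\subsection{Three sparse blocks}

Here we follow Williams's reduction of quadratic constraint problems to matrix multiplication~\cite{Wil}, with an extra step for the support of $\ket\phi$. Each monomial of a quadratic involves at most two blocks, so eq.~(\ref{canon}) gives:
\begin{equation}
\ip{\phi}{\Phi_S^{\otimes3}}=\!\!\sum_{a,b,c\in S}\!\![G_1a+G_2b+G_3c=h]\,A_{ab}B_{bc}E_{ca},
\end{equation}
with matrix entries computable in polynomial time. In block $i$, partition $S$ into classes on which the map $G_i$ is constant. Sort the classes into $O(t)$ groups, so that sizes within a group differ by at most a factor of two.

Fix one group for each block, and label the blocks so that the class sizes are of order $N_1\leq N_2\leq N_3$. There are $O(|S|^2/(N_2N_3))$ choices of classes in blocks 2 and 3. For each choice the constraint allows at most one class in block 1, and the sum over the three classes is a trace. By eq.~(\ref{trace}) the total cost is $\tilde O(|S|^2N_1^{\mu-2})$, and $N_1\leq|S|$. Summing over the $O(t^3)$ triples of groups proves eq.~(\ref{mmsparse}).

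\section{Inner products by point counting}\label{apppoint}

We show that $W(\Mt)\leq65^t\,{\rm poly}(d,t)$. Direct summation suffices for $d<67$, so let $d\geq67$. Parametrizing the support of $\ket\phi$, and adding dummy variables if needed, makes $\ip{\phi}{\Mt}$ a known multiple of $\sum_{x\in\F_d^t}\omega^{f(x)}$ with $\deg f\leq3$. It is enough to count the zeros of each of the $d$ polynomials $f-j$. We describe this for $f$, whose coefficients we regard as integers in $[0,d)$. The indicator polynomial below and the deformation from a diagonal form are Harvey's~\cite{Harvey}. Our purpose is to obtain an explicit dependence on the number of variables.

Let $N=t+1$, so that the count is determined by its value modulo $d^N$. Put $\tau=\lceil N/(d-1)\rceil$ and:
\begin{equation}
J(y)=(1-y)^N\sum_{j=0}^{\tau-1}\binom{N+j-1}{j}y^j.
\end{equation}
Then $J(y)\equiv1$ modulo $y^\tau$. For an integer $z$, it follows that $J(z^{d-1})$ is $1$ modulo $d^N$ if $d$ divides $z$, and $0$ otherwise.

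Represent $\F_d$ by zero and the $(d-1)$th roots of unity modulo $d^N$. The sum of $x^u$ over these representatives is $d$ for $u=0$, is $d-1$ for positive multiples of $d-1$, and is $0$ otherwise. We sum $J(f(x)^{d-1})$ over representatives. This expresses the count as a known combination of the coefficients of $x^{(d-1)v}$ in $f^{(d-1)j}$, where $j\leq N+\tau-1$ and $v\in\mathbb N^t$. The exponents satisfy $(d-1)j<dN$ and $|v|=\sum_iv_i\leq3j\leq3.05N$. The number of such $v$ is $O\bigl((4.05^{4.05}/3.05^{3.05})^t\bigr)=O(9.62^t)$.

To compute one coefficient, write $f=\sum_\beta f_\beta x^\beta$ and define polynomials $c_u(s,\lambda)$ with rational coefficients, modulo $\lambda^{dN}$, by:
\begin{equation}
\exp\Bigl(s\sum_ix_i^3+\lambda f(x)\Bigr)=\sum_uc_ux^u.
\end{equation}
We set $c_u=0$ if $u$ has a negative entry. The coefficient of $x^u$ in $f^l$ is $l!$ times that of $s^0\lambda^l$ in $c_u$. Applying $x_i\partial_i$ gives, for all $u\in\mathbb Z^t$ and unit vectors $e_i$:
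\begin{equation}\label{rec}
u_ic_u=3s\,c_{u-3e_i}+\lambda\sum_\beta\beta_if_\beta c_{u-\beta}.
\end{equation}

The {\em window} of depth $L$ at $z\in\mathbb N^t$ is the list of $c_{z-b}$ with $b\in\mathbb N^t$ and $|b|\leq L$. At $z=0$ its only nonzero entry is $c_0=e^{\lambda f(0)}$. We move a window of depth $2t$ in two steps.

First we deepen it to $2t+2$. If $2t<|b|\leq2t+2$ then $b_i\geq3$ for some $i$. Eq.~(\ref{rec}) at $u=z-b+3e_i$ expresses $3s\,c_{z-b}$ through one known entry and $\lambda$ times entries of depth at most $2t+2$. This determines all the new entries, one order in $\lambda$ at a time.

Next we move from $z$ to $z+e_i$, for any chosen $i$. Let $|b|\leq2t$. If $b_i\geq1$ then $c_{z+e_i-b}$ is already known. If $b_i=0$ we use eq.~(\ref{rec}) at $u=z+e_i-b$, where $u_i=z_i+1\neq0$. Only terms with $\beta_i\geq1$ contribute, so every entry on the right lies in the deepened window.

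Reaching $z=(d-1)v$ takes at most $3dN$ moves. A window has at most $\binom{3t+2}{t}=O(6.75^t)$ entries. Each entry is a Taylor coefficient of polynomial order, so it has size ${\rm poly}(d,t)$ in bits. Since $9.62\times6.75<65$, the bound on $W$ follows. Appendix~\ref{appsample} then gives eq.~(\ref{large}).

\section{Overlaps and numerical values}\label{appnum}

For $d=3$, with $\zeta=e^{2\pi i/9}$, we have $a_*=0$ and $g(1)=(2\zeta+\zeta^{-2})/3=e^{i\pi/18}/\sqrt3$. For $d>3$ and $j\neq0$, completing the square as in~\cite{HL} gives:
\begin{equation}
\begin{split}
g(j)&=\frac1d\sum_u\omega^{\bar6((u+j)^3-u^3)-a_*j}\\
&=\frac{\varepsilon_d}{\sqrt d}\left(\frac{2j}{d}\right)\omega^{\overline{24}j^3-a_*j}.
\end{split}
\end{equation}
Here $(\frac{\cdot}{d})$ is the Legendre symbol, and $\varepsilon_d$ is $1$ or $i$ according as $d$ is $1$ or $3$ modulo $4$. With $a_*=1$ for $d=5$ and $a_*=0$ for $d=7$ we obtain the overlaps used in Section~\ref{rank}. The three values in eq.~(\ref{Zvals}) are $0.998375$, $0.990111$ and $0.999444$.

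For $d=2$ the $p_a$ are $\cos^2(\pi/8)$ and $\sin^2(\pi/8)$. For $d=3$ they are $[1+2\cos(2\pi l/9)]^2/9$ with $l=1,2,4$. For $d>3$:
\begin{equation}\label{cos}
d\,\alpha_a=1+2\sum_{u=1}^{(d-1)/2}\cos\frac{2\pi(\bar6u^3-au)}{d}.
\end{equation}
If $d\sum_ap_a^s>1$ then $\kappa<1/s$. Table~\ref{tab2} gives such a value of $s$ for each of the four numerical entries for $\kappa$ in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{c|l|c|c}
$d$&$p_a$ (multiplicity)&$s$&$d\sum_ap_a^s$\\
\hline
2&0.853553, 0.146447&4.380&1.00003\\
3&0.712386, 0.201690, 0.085924&3.288&1.0001\\
5&0.523607, 0.2 (2), 0.076393, 0&2.707&1.0005\\
7&0.458704, 0.122005 (3), 0.058427 (3)&2.626&1.0001
\end{tabular}
\caption{Values that bound $\kappa$ from above.\label{tab2}}
\end{table}

For $d=11$, eq.~(\ref{cos}) takes the values $5.89$, $4.89$, $3.07$, $2.82$, $2.19$, $1.68$, $0.52$, $0$, $-1.82$, $-4.02$ and $-4.21$. For $d=13$ it takes the value $5.13$ once, and each of $5.75$, $1.65$, $-1.95$ and $-2.82$ three times. All of these have modulus below $6<d^{3/4}$, so $p_*<d^{-1/2}$ in both cases.

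\end{document}
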